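\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\PHom}{{\rm PHom}}
\newcommand{\Homs}{{\rm\underline{Hom}}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\rmod}{{\rm mod}\text{-}}
\newcommand{\smod}{{\rm\underline{mod}}\text{-}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{opr}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{On orthogonal stable bricks and the Auslander-Reiten conjecture for tame algebras graded by nilpotent groups}
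\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Auslander-Reiten conjecture predicts that stably equivalent algebras have equally many non-projective simple modules. We prove it when one of the two algebras is tame, selfinjective, and graded by a torsion-free nilpotent group so that the Nakayama functor has infinite orbits on the indecomposable graded projective modules. The grading need not be positive. The second algebra, the equivalence and the characteristic are arbitrary. The proof uses no classification of modules: it expresses the difference of the two numbers as a signature. As a consequence, the conjecture holds for all tame trivial extensions, for all weighted surface algebras of positive genus, and for all hybrid algebras other than the weighted surface algebras of genus zero.
\end{abstract}

\section{Introduction}

A conjecture of Auslander and Reiten \cite[p.~409]{ARS} says that a stable equivalence preserves the number of non-projective simple modules. Mart\'inez-Villa proved it for finite representation type \cite{MV2} and reduced it in general to selfinjective algebras \cite{MV3}. For tame algebras it has been approached one class at a time, through a classification of the modules or of the algebras. The special biserial case is due to Pogorza\l{}y \cite{Pog} and to Antipov and Zvonareva \cite{AZ}, and it was recently extended to selfinjective biserial algebras in \cite{Bis}. Zhou and Zimmermann treated stable equivalences of Morita type for symmetric algebras of polynomial growth \cite{ZZ1} and for algebras of dihedral, semidihedral and quaternion type \cite{ZZ2}. Besides Brauer graph algebras, the main known family of tame symmetric algebras of non-polynomial growth is that of the hybrid algebras of Erdmann and Skowro\'nski \cite{ES2}, which includes the weighted surface algebras \cite{ES1}. These are in general not biserial, and the results above do not reach them.

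In this paper we prove the conjecture for every tame selfinjective algebra $A$ which has a grading by a residually torsion-free nilpotent group such that the Nakayama functor has infinite orbits on the indecomposable graded projective modules (Theorem \ref{AR}). For symmetric $A$ the condition only says that the socle avoids the trivial degree. We prove more, namely that all simple-minded systems over $A$ have the same cardinality (Theorem \ref{main}); for these algebras this answers a question going back to Koenig and Liu \cite{KL}. Non-abelian groups are needed for the applications: a weighted surface algebra of positive genus is graded by a Heisenberg group (Theorem \ref{hybrid}). We do not settle the conjecture for all tame algebras. In particular, weighted surface algebras of genus zero are in general not covered.

As in \cite{AZ}, the simple modules of one algebra are regarded as orthogonal stable bricks over the other. There the bricks are compared with the vertices of the quiver by counting endpoints of strings. The delicate step is to decide which maps between bricks factor through a projective module. Each direction of the equivalence gives one inequality. Our proof uses a matrix $U$, indexed by vertices and bricks together, which records the dimensions of the spaces of maps factoring through a projective module. This matrix is always invertible. Tameness on one side bounds from below the number of its positive eigenvalues, and tameness on the other side bounds the number of negative ones. Hence its signature measures the number of vertices minus the number of bricks. The grading then forces the signature to vanish, much as the Levine-Tristram signatures vanish for a knot with trivial Alexander polynomial.

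\section{Preliminaries}

We work over an algebraically closed field $\kk$. Algebras are basic and finite dimensional unless stated otherwise, modules are finite dimensional right modules, and functors are $\kk$-linear. Representation-finite algebras count as tame. We write $D$ for the $\kk$-dual, $\PHom(X,Y)$ for the space of maps factoring through a projective module, and $\Homs=\Hom/\PHom$ for the morphisms in the stable category $\smod A$. For selfinjective $A$ this category is triangulated with shift $[1]=\Omega^{-1}$.

For a grading $A=\bigoplus_{g\in G}A_g$ by a group $G$ we always require that $\rad A$ is homogeneous and that $A_1$ contains a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. Thus a grading is given by degrees of arrows for which the relations are homogeneous. We write $\Hom^G$, $\PHom^G$, $\Homs^G$ for degree preserving maps. The shift $gX$ of a graded module $X$ is defined by $(gX)_{gu}=X_u$. We have $\Hom(X,Y)=\bigoplus_g\Hom^G(X,gY)$, and likewise for $\PHom$ and $\Homs$.

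The indecomposable graded projective modules are $P_x=g(e_iA)$, where $x=(g,i)$ runs over the free $G$-set $\cX=G\times\{1,\dots,n\}$. Let $S_x$ be the top of $P_x$ and put
$$C_A(x,x')=\dim\Hom^G(P_x,P_{x'}).$$
Suppose that $A$ is selfinjective. With $(DA)_g=D(A_{g^{-1}})$, the Nakayama functor $\nu=-\otimes_ADA$ is an autoequivalence of the category of graded modules commuting with shifts. We have $D\Hom^G(P,X)\simeq\Hom^G(X,\nu P)$ for projective $P$, and $\Omega\nu$ is a Serre functor of the graded stable category. The module $\nu P_x$ is the injective hull of $S_x$. We define a permutation $\nu$ of $\cX$ by $\nu P_x\simeq P_{\nu x}$.

\begin{opr}
A grading of a selfinjective algebra is called $\nu$-free if all orbits of $\nu$ on $\cX$ are infinite.
\end{opr}

An algebra with a $\nu$-free grading has no simple blocks. A grading of a symmetric algebra is $\nu$-free if and only if the degree of the socle of each $e_iA$ has infinite order.

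A group is residually torsion-free nilpotent if each non-trivial element survives in a torsion-free nilpotent quotient; free groups are examples. We use the following standard facts. A finitely generated nilpotent group is residually finite and has polynomial growth. In a torsion-free nilpotent group roots are unique, and the quotient by the centre is torsion-free.

\begin{lem}\label{central}
Let $A$ be a connected selfinjective algebra with a $\nu$-free grading by a residually torsion-free nilpotent group. Then $A$ has a grading by a finitely generated torsion-free nilpotent group $G$ such that
\begin{equation}\label{eqh}
\nu^rx=hx\quad\text{for all }x\in\cX,
\end{equation}
for some $r\geq1$ and some central element $h\neq1$ of $G$.
\end{lem}

\begin{proof}
Let $r$ be the order of the Nakayama permutation of $A$. Then $\nu^rx=h_xx$ for a unique group element $h_x$, and $h_{gx}=gh_xg^{-1}$. Fix $x_0$ and put $h=h_{x_0}\neq1$. Replace the group by a torsion-free nilpotent quotient in which $h$ survives.

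Join $x$ and $x'$ by an edge if $C_A(x,x')\neq0$. In this case
$$C_A(x,h_x^{-l}h_{x'}^{l}x')=C_A(\nu^{rl}x,\nu^{rl}x')\neq0$$
for all $l$. As $x$ has finitely many neighbours, $h_x^{-l}h_{x'}^l$ takes some value twice. So $h_x^l=h_{x'}^l$ for some $l>0$, and $h_x=h_{x'}$. Thus $h_x=h$ on the connected component of $x_0$, and every group element preserving this component commutes with $h$.

Since $A$ is connected, the component contains a point $(g_i,i)$ for each $i$. Regrade $A$ by giving $e_iA_ge_j$ the degree $g_igg_j^{-1}$. This only relabels the graded projective modules. All new degrees preserve the component, and we take for $G$ the subgroup that they generate.
\end{proof}

\begin{opr}[see \cite{KL}, \cite{Dug}]
Let $A$ be selfinjective. A set $\{M_j\}$ of indecomposable non-projective modules is a simple-minded system if

(1) the $M_j$ are orthogonal stable bricks, that is, $\dim\Homs(M_i,M_j)=\delta_{ij}$;

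(2) the smallest class of objects of $\smod A$ which contains $0$ and all $M_j$ and is closed under isomorphisms and extensions is the whole of $\smod A$.
\end{opr}

By (2), a module $X$ with $\Homs(X,M_j)=0$ for all $j$ satisfies $\Homs(X,X)=0$, so it is projective. Finitely many of the $M_j$ generate the simple modules, and hence all modules. It follows that a simple-minded system is finite.

\begin{lem}[see \cite{KL}]\label{image}
Let $F:\smod A'\to\smod A$ be an equivalence, where $A$ and $A'$ are selfinjective. Then the images of the non-projective simple $A'$-modules form a simple-minded system.
\end{lem}

\begin{proof}
Condition (1) is clear. Let $Y\neq0$ be an $A'$-module without projective summands and let $f:Y\to S$ be an epimorphism onto a simple module. Then $f$ is non-zero in $\smod A'$. In a triangle $K\to Y\to S\to K[1]$ with $S$ indecomposable and $Y\to S$ non-zero, the map $K\to Y$ is a right minimal weak kernel. Such maps are unique up to isomorphism and are preserved by $F$. So there is a triangle $F(\Ker f)\to FY\to FS\to F(\Ker f)[1]$, and (2) follows by induction on the length of $Y$.
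\end{proof}

We need one result from outside representation theory, the $\ell^1$ Bass conjecture for amenable groups.

\begin{prop}[Theorems 1.3 and 1.4 \cite{BCM}]\label{Bass}
Let $\Gamma$ be a countable amenable group and let $e$ be an idempotent square matrix over the Banach algebra $\ell^1(\Gamma)$. Write the sum of its diagonal entries as $\sum_\gamma a_\gamma\gamma$. Then the sum of the $a_\gamma$ over any conjugacy class of elements of infinite order is zero.
\end{prop}

\section{Stable equivalences}

Let $A$ be a $G$-graded selfinjective algebra without simple blocks, and let $M_1,\dots,M_m$ be a simple-minded system over $A$. The purpose of this section is to grade the $M_j$ and to realize them as the simple modules of a graded algebra. For stable equivalences of Morita type and $G=\mathbb Z$, the transfer of gradings is due to Rouquier \cite{Rou}. Tameness is not used here.

\begin{lem}\label{gradable}
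If $G$ is finitely generated, torsion-free and nilpotent, then every $M_i$ admits a $G$-grading.
\end{lem}

\begin{proof}
We use induction on the Hirsch length, the case $G=1$ being trivial. Choose a central element $z\neq1$ such that $\bar G=G/\langle z\rangle$ is torsion-free, and a set-theoretic section $s:\bar G\to G$. By induction all $M_j$ are $\bar G$-graded. Define integers $d(u,g)$ by $s(u)g=z^{d(u,g)}s(u\bar g)$. For a $\bar G$-graded module $X$ and $t\in\kk^*$, let $X^t$ be the same graded space with the action
$$x*a=t^{d(u,g)}xa\qquad(x\in X_u,\ a\in A_g).$$
This defines an action of $\kk^*$ on the category of $\bar G$-graded modules. Put $M=M_i$. We first show that $M^t\simeq M$ for all $t$.

For a fixed graded module $Y$ the function $\dim\Hom^{\bar G}(M^t,Y)$ of $t$ is upper semicontinuous. Let $P\to Y$ be a projective cover. As $P$ is injective, the spaces $\Hom^{\bar G}(M^t,P)$ have constant dimension and form a vector bundle. The space $\PHom^{\bar G}(M^t,Y)$ is the image of its fibre, so its dimension is lower semicontinuous. Only finitely many shifts $uM_j$ have support meeting that of $M$. Therefore, for $t$ in a neighbourhood of $1$,
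$$\Homs^{\bar G}(M^t,uM_j)=0\quad\text{for all }(u,j)\neq(1,i).$$
Since $M^t$ is not projective, $\Homs^{\bar G}(M^t,M)\neq0$. Hence, near $t=1$,
$$\dim\Hom^{\bar G}(M^t,M)\geq1+\dim\PHom^{\bar G}(M,M)=\dim\Hom^{\bar G}(M,M).$$
By upper semicontinuity the spaces $\Hom^{\bar G}(M^t,M)$ form a vector bundle near $1$. The identity extends to a local section, which is invertible near $1$. So the subgroup of all $t$ with $M^t\simeq M$ contains a non-empty open set, and it equals $\kk^*$.

The pairs $(t,f)$, where $f:M\to M^t$ is a graded isomorphism, form a linear algebraic group which maps onto $\kk^*$. A maximal torus also maps onto $\kk^*$, so there is a one-parameter subgroup $\lambda\mapsto(\lambda^c,f_\lambda)$ with $c>0$. Let $M_{u,w}\subseteq M_u$ be its weight space of weight $w$. Then $M_{u,w}A_g\subseteq M_{u\bar g,\,w+c\,d(u,g)}$. As $M$ is indecomposable, all weights are congruent to one integer $w_0$ modulo $c$. Placing $M_{u,w_0+cl}$ in degree $z^ls(u)$ gives a $G$-grading.
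\end{proof}

The next proposition is only a tool. Its proof is an elementary form of the usual description of filtered modules by twisted complexes, see \cite{Kel}.

\begin{prop}\label{realize}
Suppose that the $M_j$ are $G$-graded. Then there are a $G$-graded selfinjective algebra $B$ with exactly $m$ simple modules $S'_1,\dots,S'_m$ and a graded $B$-$A$-bimodule $N$ with the following properties. The functor $\Phi=-\otimes_BN$ is exact, preserves projective modules, and induces a triangle equivalence $\smod B\to\smod A$. Moreover, $\Phi S'_j\simeq M_j$ as graded modules.
\end{prop}

\begin{proof}
Let $C^p(X,Y)=\Hom_\kk(X\otimes(A/\kk)^{\otimes p},Y)$ be the normalized bar complex computing $\Ext^p_A(X,Y)$. For graded $X,Y$, say that a cochain has degree $g$ if it maps each degree $u$ to degree $gu$. Choose homogeneous complements $W_{ij}$ to the coboundaries in $C^1(M_i,M_j)$, and homogeneous bases $\{w_\alpha\}$ of these complements. Form a quiver with vertices $1,\dots,m$ and an arrow $\alpha:i\to j$ of degree $(\deg w_\alpha)^{-1}$ for each basis vector $w_\alpha$ of $W_{ij}$.

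For a representation $V$ of this quiver put $\Phi V=\bigoplus_iV_i\otimes M_i$ and
$$x*a=xa+\delta(x\otimes a),\qquad\text{where }\delta=\sum_\alpha V_\alpha\otimes w_\alpha.$$
This is an $A$-module structure if and only if
$$\delta(x\otimes a)b+\delta(xa\otimes b)-\delta(x\otimes ab)+\delta(\delta(x\otimes a)\otimes b)=0.$$
In homogeneous bases of the spaces $C^2(M_i,M_j)$ this becomes a set of homogeneous relations between paths of lengths $1$ and $2$. Let $R$ be the graded, possibly infinite dimensional, algebra that they define, and let $\mathfrak r$ be its arrow ideal. Let $\mathcal C$ be the category of finite dimensional $R$-modules killed by a power of $\mathfrak r$. It has $m$ simple objects $S'_j$, the functor $\Phi:\mathcal C\to\rmod A$ is exact, and $\Phi S'_j=M_j$.

For $V,V'\in\mathcal C$ define a subcomplex $E(V,V')$ of $C(\Phi V,\Phi V')$ by
$$E^0=\bigoplus_i\Hom_\kk(V_i,V'_i)\otimes{\rm id}_{M_i},\qquad E^1=\bigoplus_{i,j}\Hom_\kk(V_i,V'_j)\otimes W_{ij},$$
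and $E^p=C^p$ for $p\geq2$. It is a subcomplex because the differential of $f\in E^0$ is $\pm(f\delta-\delta'f)\in E^1$. It is exact in both variables, and $H^0E=\Hom_{\mathcal C}$. Also $H^1E=\Ext^1_{\mathcal C}$, since the cocycles in $E^1$ are exactly the off-diagonal blocks of extensions. The inclusion gives maps
$$\theta^p:H^pE(V,V')\to\Homs(\Phi V,\Phi V'[p]),\qquad p\geq0,$$
compatible with the long exact sequences in both variables. For simple $V,V'$ they are bijective: for $p=0$ by orthogonality, and for $p\geq1$ by the choice of $W_{ij}$. By the five lemma and induction on the lengths, $\theta^p$ is always surjective for $p\geq0$ and injective for $p\geq1$.

As $\theta^1$ is surjective, the essential image of $\mathcal C$ in $\smod A$ is closed under extensions, so it is all of $\smod A$. Given $V$, choose $V_1$ with $\Phi V\simeq\Phi V_1[1]$, and an extension $0\to V_1\to P\to V\to0$ whose class $\theta^1$ sends to this isomorphism. Then $\Phi P$ is projective. As $\theta^1$ is injective, $P$ is both projective and injective in $\mathcal C$. Thus $\mathcal C$ has a projective generator which is injective and has projective image under $\Phi$. If $\mathfrak r^l$ kills this generator, then $\mathcal C=\rmod B$ for the graded selfinjective algebra $B=R/\mathfrak r^l$.

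The induced triangle functor $\smod B\to\smod A$ is dense. It is fully faithful, because
$$\Homs(V',V)\simeq\Ext^1_B(V',V_1)\simeq\Ext^1_A(\Phi V',\Phi V_1)\simeq\Homs(\Phi V',\Phi V).$$
Finally, $N=\Phi B=\bigoplus_jBe_j\otimes M_j$, graded by the product of the degrees, is a graded bimodule by the choice of the degrees of the arrows.
\end{proof}

Put $\cY=G\times\{1,\dots,m\}$. For $y\in\cY$ let $P'_y$ and $S'_y$ be the corresponding graded projective and simple $B$-modules, and let $M_y=\Phi S'_y$. The Nakayama functor of $B$ gives a permutation $\nu$ of $\cY$. Let $\Psi=\Hom_A(N,-)$ be the right adjoint of $\Phi$; it also acts on graded modules.

\begin{cor}\label{adjoint}
(1) The functor $\Psi$ is exact and preserves projective modules. The counit and the unit give exact sequences of graded modules
$$0\to KX\to\Phi\Psi X\to X\to0,\qquad0\to Y\to\Psi\Phi Y\to LY\to0,$$
where $K$ and $L$ are exact functors with projective values. Moreover, $K\Phi\simeq\Phi L$ and $\Psi K\simeq L\Psi$.

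(2) We have $\nu M_y\simeq M_{\nu y}$.

(3) Suppose that $G$ is torsion-free and (\ref{eqh}) holds. After replacing $(r,h)$ by $(lr,h^l)$ for some $l\geq1$, we also have $\nu^ry=hy$ for all $y\in\cY$.
\end{cor}

\begin{proof}
(1) The $A$-module $N$ is projective, so $\Psi$ is exact. Since $\Phi$ is exact, $\Psi$ preserves injective modules. The adjunction therefore descends to the stable categories, where the unit and the counit are isomorphisms. No simple module over $A$ or $B$ is projective, so on simple modules the counit is surjective and the unit is injective. By exactness the same holds for all modules, and $K$, $L$ are exact. Their values vanish in the stable categories. The last two isomorphisms follow from the triangle identities.

(2) By (1), $\Phi$ induces a triangle equivalence of the graded stable categories. It commutes with the Serre functor $\Omega\nu$ and with $\Omega$, hence with $\nu$ on objects. It remains to note that $\nu S'_y\simeq S'_{\nu y}$ and that $\nu M_y$, $M_{\nu y}$ have no projective summands.

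(3) After this replacement $\nu^ry=h_yy$ for some $h_y\in G$. By (2), $h_yM_y\simeq\nu^rM_y$, and by (\ref{eqh}) this module has the same graded composition factors as $hM_y$. So $h^{-1}h_y$ preserves a finite non-empty subset of the free $G$-set $\cX$. It has finite order, and is trivial.
\end{proof}

\section{The incidence matrix}

We now compare the bricks with the vertices. Let $A$, $G$, $r$, $h$ be as in the conclusion of Lemma \ref{central}, let $M_1,\dots,M_m$ be a simple-minded system over $A$, and keep the notation of the previous section. Put $\cZ=\cX\sqcup\cY$. By Corollary \ref{adjoint} we may assume that $\nu^r=h$ on all of $\cZ$. Set $Z_x=P_x$ for $x\in\cX$ and $Z_y=M_y$ for $y\in\cY$, so that $\nu Z_z\simeq Z_{\nu z}$.

\begin{opr}
The incidence matrix of the system is the $\cZ\times\cZ$ matrix
$$U(z,z')=\dim\PHom^G(Z_z,Z_{z'}).$$
\end{opr}

It is $G$-invariant, has finitely many non-zero entries in each row and column, and its $\cX\times\cX$ block is $C_A$. We denote by $\nu$ also the permutation matrix with entries $1$ at the places $(\nu z,z)$, and by $*$ the conjugate transpose.

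\begin{lem}\label{symmetry}
We have $U^*=U\nu=\nu U$.
\end{lem}

\begin{proof}
For graded modules $X,Y$ let $a:P\to X\to I$ and $b:P'\to Y\to I'$ be the compositions of a projective cover with an injective hull. Then $\PHom^G(X,Y)$ is isomorphic to the image of
$$\Hom^G(I,P')\to\Hom^G(P,I'),\qquad u\mapsto bua.$$
The dual map is $\Hom^G(I',\nu P)\to\Hom^G(P',\nu I)$, $v\mapsto\nu(a)vb$, and its image is isomorphic to $\PHom^G(Y,\nu X)$. Hence $U(z,z')=U(z',\nu z)$, that is, $U^*=U\nu$. Applying this twice gives $U(z,z')=U(\nu z,\nu z')$.
\end{proof}

\begin{lem}\label{inverse}
The matrix $U$ has a $G$-invariant integer inverse with finitely many non-zero entries in each row and column. The $\cY\times\cY$ block of $U^{-1}$ is $-C_B\nu$.
\end{lem}

\begin{proof}
Let $\mathcal P_A$ and $\mathcal G_A$ be the Grothendieck groups of graded projective $A$-modules and of all graded $A$-modules, and let $c_A:\mathcal P_A\to\mathcal G_A$ be the Cartan map. We use the same notation for $B$. The functors $\Phi,\Psi$ induce maps $\varphi,\psi$ between the groups $\mathcal P$ and maps $\bar\varphi,\bar\psi$ between the groups $\mathcal G$. The functors $K,L$ induce $\kappa:\mathcal G_A\to\mathcal P_A$ and $\lambda:\mathcal G_B\to\mathcal P_B$. By Corollary \ref{adjoint},
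\begin{align*}
c_A\varphi&=\bar\varphi c_B,&\varphi\psi&=1+\kappa c_A,&\bar\varphi\bar\psi&=1+c_A\kappa,&\kappa\bar\varphi&=\varphi\lambda,\\
c_B\psi&=\bar\psi c_A,&\psi\varphi&=1+\lambda c_B,&\bar\psi\bar\varphi&=1+c_B\lambda,&\psi\kappa&=\lambda\bar\psi.
\end{align*}
These eight identities say that the $G$-equivariant maps
$$\begin{pmatrix}c_A&\bar\varphi\\ \psi&\lambda\end{pmatrix}:\mathcal P_A\oplus\mathcal G_B\to\mathcal G_A\oplus\mathcal P_B\qquad\text{and}\qquad\begin{pmatrix}-\kappa&\varphi\\ \bar\psi&-c_B\end{pmatrix}$$
are mutually inverse.

Take the bases $[P_x]$, $[S'_y]$ in the source and $[S_x]$, $[\nu P'_y]$ in the target of the first map. We claim that its matrix is $U$. The multiplicity of $S_x$ in $X$ is $\dim\Hom^G(P_x,X)$, which settles the rows indexed by $\cX$. The multiplicity of $\nu P'_y$ as a summand of an injective module $I$ is $\dim\Hom^G(S'_y,I)$. For $I=\Psi P_x$ this is $\dim\Hom^G(M_y,P_x)=U(y,x)$. For $I=LS'_{y'}$ we have $\Psi M_{y'}\simeq S'_{y'}\oplus I$, so the multiplicity is
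$$\dim\Hom^G(M_y,M_{y'})-\delta_{yy'}=U(y,y').$$
This proves the claim. Finally, the multiplicity of $S'_y$ in $\nu P'_{y'}$ is $C_B(y,\nu y')$.
\end{proof}

The next lemma is the only place where tameness enters. It is a variant of an observation of Hiramae, and the count of parameters is close to the proof in \cite{GLS} that tame algebras are $E$-tame.

\begin{lem}[compare to Proposition 3.2 \cite{Hir}]\label{positive}
Let $\Lambda$ be selfinjective, let $A$ be tame, and let $\Theta:\rmod\Lambda\to\rmod A$ be an exact functor. Suppose that for each $A$-module $X$ there are, in each dimension, only finitely many isomorphism classes of $Y$ with $\Theta Y\simeq X$. Then the Cartan form of $\Lambda$ is non-negative on the real vectors fixed by the Nakayama permutation.
\end{lem}

\begin{proof}
It is enough to consider integer vectors. Such a vector is $[P']-[P]$, where $P,P'$ are projective, $\nu P\simeq P$ and $\nu P'\simeq P'$. Let $\chi$ be the value of the form on it. For $l\geq1$ regard the points of $\mathcal E=\Hom(P^l,P'^l)$ as two-term complexes. In the homotopy category put $e(f,f')=\dim\Hom(f,f'[1])$. This is the dimension of the cokernel of
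$$\End(P^l)\oplus\End(P'^l)\to\mathcal E,\qquad(a,b)\mapsto f'a-bf.$$
So $e$ takes its minimal value $e_l$ on a dense open subset of $\mathcal E\times\mathcal E$. The Euler characteristic of the Hom complex and the duality $D\Hom(f,f'[-1])\simeq\Hom(f',\nu f[1])$ give
$$l^2\chi=\dim\Hom(f,f')-e(f,f')-e(f',\nu f).$$
The functor $\nu$ induces a linear automorphism of $\mathcal E$. Taking a generic pair, we get $l^2\chi\geq-2e_l$. It is now enough to prove that $e_l\leq d$, where $d=l\dim\Theta P'$.

The number $e(f,f)\geq e_l$ is the codimension of the orbit of $f$ under $\Aut(P^l)\times\Aut(P'^l)$. Two points of $\mathcal E$ with isomorphic cokernels lie in one orbit. As $A$ is tame, its modules of dimension at most $d$ lie in finitely many algebraic families $(X_t)_{t\in\kk^s}$ with $s\leq d$, obtained as direct sums of one-parameter families. For each of them the set
$$\{(f,t)\in\mathcal E\times\kk^s\mid\Coker(\Theta f)\simeq X_t\}$$
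is constructible by Chevalley's theorem. Its fibre over $t$ is a finite union of orbits, so its dimension is at most $d+\dim\mathcal E-e_l$. The projections of these sets cover $\mathcal E$. Hence $e_l\leq d$.
\end{proof}

Let $\mathfrak A$ be the Banach $*$-algebra of $G$-invariant complex $\cZ\times\cZ$ matrices $F$ with
$$\|F\|_1=\sum_{z\in G\backslash\cZ}\ \sum_{z'\in\cZ}|F(z,z')|<\infty.$$
It is isomorphic to the algebra of $(n+m)\times(n+m)$ matrices over $\ell^1(G)$. Let $H\leq G$ be a normal subgroup of finite index containing $h$. The formula
$$F_H(Hz,Hz')=\sum_{g\in H}F(z,gz')$$
defines a continuous $*$-homomorphism from $\mathfrak A$ to the matrices indexed by the finite set $H\backslash\cZ$. Let $W_H=W_H^{\cX}\oplus W_H^{\cY}$ be the space of $\nu$-invariant functions on $H\backslash\cZ$, decomposed according to the support.

\begin{cor}\label{signature}
If $A$ is tame, then $U_H$ restricts to an invertible self-adjoint operator on $W_H$ of signature $\dim W_H^{\cX}-\dim W_H^{\cY}$.
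\end{cor}

\begin{proof}
The restriction is self-adjoint and invertible by Lemmas \ref{symmetry} and \ref{inverse}. The $G/H$-graded $A$-modules are the modules over a finite dimensional selfinjective algebra with Cartan matrix $(C_A)_H$, and the same holds for $B$. A module $X$ has finitely many $G/H$-gradings up to isomorphism, since each of them gives a summand of the graded module $X\otimes\kk[G/H]$. A $B$-module $Y$ is determined by $\Phi Y$ up to projective summands. So Lemma \ref{positive} applies to both algebras, with $\Theta$ the forgetful functor or its composition with $\Phi$.

Thus the form of $U_H$ is non-negative on $W_H^{\cX}$. This subspace meets the sum of the negative eigenspaces trivially, so $U_H$ has at least $\dim W_H^{\cX}$ positive eigenvalues on $W_H$. By Lemma \ref{inverse} the form of $U_H^{-1}$ is non-positive on $W_H^{\cY}$, so $U_H$ has at least $\dim W_H^{\cY}$ negative eigenvalues on $W_H$. The two bounds add up to $\dim W_H$, and therefore both are equalities.
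\end{proof}

\section{Auslander-Reiten conjecture}

Here we compute the signature of Corollary \ref{signature} in a second way and deduce the conjecture. For $F\in\mathfrak A$ put $\tr F=\sum_{z\in G\backslash\cZ}F(z,z)$.

\begin{lem}\label{phase}
There is $J\in\mathfrak A$ such that $J^2=\nu^{-1}$ and, for every $H$ as above, the restriction of $J_H$ to $W_H$ is the sign of the self-adjoint operator $U_H|_{W_H}$.
\end{lem}

\begin{proof}
By Lemma \ref{inverse}, $U^*U$ is a bounded, positive and invertible operator on $\ell^2(\cZ)$. For large $c$ the operator $T=1-c^{-1}U^*U$ has norm $\rho<1$. Each row of $T^l$ has $\ell^2$-norm at most $\rho^l$. As $G$ has polynomial growth, the number of non-zero entries in such a row is bounded by a polynomial in $l$. By the Cauchy-Schwarz inequality $\|T^l\|_1$ decays exponentially. Hence the binomial series for $c^{-1/2}(1-T)^{-1/2}=(U^*U)^{-1/2}$ converges in $\mathfrak A$. The self-adjoint matrix $T_H$ satisfies $T_H^l\to0$, so the image of this series is the positive matrix $(U_H^*U_H)^{-1/2}$.

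Put $J=U(U^*U)^{-1/2}$. The statement about the sign is now clear. By Lemma \ref{symmetry} the matrices $U$, $U^*$, $\nu$ commute and $U^*U=\nu U^2$. Thus $J^2=\nu^{-1}$.
\end{proof}

\begin{lem}\label{traces}
We have $\tr J^l=0$ for all integers $l\neq0$.
\end{lem}

\begin{proof}
Put $s=2r$. As a matrix over $\ell^1(G)$, the power $J^s=\nu^{-r}$ is the scalar matrix of a central element $h_0\in\{h,h^{-1}\}$. Adjoin to $G$ a central element $w$ with $w^s=h_0$, that is, put $\Gamma=(G\times\langle w\rangle)/\langle(h_0,w^{-s})\rangle$. This group is nilpotent, hence amenable. It contains $G$ with index $s$, and $w$ has infinite order. Since $(Jw^{-1})^s=1$, the matrix
$$e=\frac1s\sum_{j=l}^{l+s-1}J^jw^{-j}$$
is an idempotent over $\ell^1(\Gamma)$. The summands are supported on different cosets of $G$. So the coefficient of $w^{-l}$ in the sum of the diagonal entries of $e$ is $\frac1s\tr J^l$. The element $w^{-l}$ is central of infinite order, and this coefficient is zero by Proposition \ref{Bass}.
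\end{proof}

\begin{rem}
For $G=\mathbb Z$ Proposition \ref{Bass} is not needed. Then $e$ is a continuous family of idempotent matrices on the character group of $\Gamma$, and the lemma follows from the fact that its rank is locally constant.
\end{rem}

\begin{thm}\label{main}
Let $A$ be a tame selfinjective algebra with a $\nu$-free grading by a residually torsion-free nilpotent group. Then the cardinality of every simple-minded system over $A$ equals the number of simple $A$-modules.
\end{thm}

\begin{proof}
The hypotheses pass to the blocks of $A$, and a simple-minded system splits according to the blocks. So we may assume that $A$ is connected. By Lemmas \ref{central} and \ref{gradable} we are in the setting of the previous section, and we have to show that $n=m$.

Let $\Sigma\in\mathfrak A$ be the diagonal matrix equal to $1$ on $\cX$ and to $-1$ on $\cY$. Corollary \ref{signature} and Lemma \ref{phase} give
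\begin{equation}\label{eqsign}
\Tr(\Sigma_H|_{W_H})=\Tr(J_H|_{W_H}).
\end{equation}
The projection onto $W_H$ is $\frac1r\sum_{l=0}^{r-1}\nu_H^l$. Hence for any $F\in\mathfrak A$ commuting with $\nu$ we have
$$\frac{r}{[G:H]}\Tr(F_H|_{W_H})=\sum_{l=0}^{r-1}\ \sum_{z\in G\backslash\cZ}\ \sum_{g\in H}F(z,\nu^lgz).$$
The group $G/\langle h\rangle$ is residually finite, so we can let $H$ run through a descending chain with intersection $\langle h\rangle$. The series converges absolutely and $h=\nu^r$ on $\cZ$. Therefore the right-hand side tends to $\sum_{l\in\mathbb Z}\tr(F\nu^l)$.

For $F=\Sigma$ the limit is $n-m$, because $\nu^l$ has no fixed points for $l\neq0$. For $F=J$ it is $\sum_l\tr J^{1-2l}$, which is zero by Lemma \ref{traces}. By (\ref{eqsign}) we get $n=m$.
\end{proof}

To allow an arbitrary second algebra we use the reduction of Mart\'inez-Villa, as in \cite{AZ}. A node of $\kk Q/I$ is a vertex, neither a sink nor a source, such that all paths of length two through it lie in $I$. Splitting each node into a sink and a source gives a stably equivalent algebra without nodes, with the same number of non-projective simple modules \cite{MV1}. Let $\Delta_A=eAe$, where $eA$ is the sum of the indecomposable projective modules $P$ such that $\nu^lP$ is projective for all $l\geq0$. The algebra $\Delta_A$ is selfinjective or zero, and it has no simple blocks if $A$ has none.

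\begin{prop}[\cite{MV3}]\label{reduction}
Let $A$ and $A'$ be stably equivalent algebras without nodes and simple blocks. Then $\Delta_A$ and $\Delta_{A'}$ are stably equivalent. If they have the same number of simple modules, then $A$ and $A'$ have the same number of non-projective simple modules.
\end{prop}

\begin{thm}[compare to Theorem 2 \cite{AZ}]\label{AR}
Let $A$ be a tame algebra graded by a residually torsion-free nilpotent group. Suppose that one of the following holds:

(a) $A$ is selfinjective and the grading is $\nu$-free;

(b) no oriented cycle of positive length in the quiver of $A$ has trivial degree.

\noindent Then every algebra $A'$ stably equivalent to $A$ has as many isomorphism classes of non-projective simple modules as $A$.
\end{thm}

\begin{proof}
Split the nodes of $A$ and $A'$ and discard the simple blocks. The algebra $A$ stays tame, since stable equivalences preserve tameness \cite{Kra}. Hence $\Delta_A$ is tame. Let us check that it has a $\nu$-free grading.

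In case (a) the nodes lie in the blocks with $\rad^2=0$, and $\Delta_A$ is the product of the other blocks. In case (b) the splitting keeps the arrows and their degrees and creates no oriented cycles, so $\Delta_A$ inherits a grading. The socle of each $e_i\Delta_A$ lies in the radical, so it is spanned by a path of positive length. If this path ends at $j$ and has degree $g$, then $\nu^{-1}(u,i)=(ug,j)$. A finite orbit of $\nu$ would therefore give an oriented cycle of trivial degree.

By Proposition \ref{reduction} and Lemma \ref{image}, the simple $\Delta_{A'}$-modules give a simple-minded system over $\Delta_A$. By Theorem \ref{main} the algebras $\Delta_A$ and $\Delta_{A'}$ have equally many simple modules, and Proposition \ref{reduction} finishes the proof.
\end{proof}

\begin{cor}
Let $\Lambda$ be any algebra. Let $A$ be the trivial extension $\Lambda\ltimes D\Lambda$, or more generally the orbit algebra of the repetitive category $\widehat\Lambda$ by an admissible infinite cyclic group. If $A$ is tame, then the Auslander-Reiten conjecture holds for $A$ and every algebra stably equivalent to it.
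\end{cor}

\begin{proof}
The covering $\widehat\Lambda\to A$ gives a $\mathbb Z$-grading of $A$ for which $\cX$ is the set of objects of $\widehat\Lambda$. The permutation $\nu$ moves each copy of $\Lambda$ to the next one, so its orbits are infinite.
\end{proof}

\section{Hybrid algebras}

We recall the construction of \cite{ES2}. It starts from the following data:

\begin{enumerate}
\item A connected quiver $Q$ with two arrows starting and two arrows ending at each vertex. We write $\bar\alpha$ for the other arrow with the same source as $\alpha$.
\item A permutation $f$ of $Q_1$ such that $f(\alpha)$ starts where $\alpha$ ends. Put $g(\alpha)=\overline{f(\alpha)}$.
\item A union $\mathcal T\subseteq Q_1$ of $f$-orbits of length $1$ or $3$.
\item Multiplicities $m_\alpha\geq1$ and scalars $c_\alpha\in\kk^*$, constant on $g$-orbits.
\end{enumerate}

Let $p_\alpha$ be the path which starts with $\alpha$ and runs $m_\alpha$ times around its $g$-orbit, and let $p'_\alpha$ be this path without its last arrow. The hybrid algebra $A$ is the quotient of $\kk Q$ by the relations
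$$c_\alpha p_\alpha=c_{\bar\alpha}p_{\bar\alpha}\quad(\alpha\in Q_1),\qquad\alpha f(\alpha)=c_{\bar\alpha}p'_{\bar\alpha}\quad(\alpha\in\mathcal T),$$
and by certain paths, whose list does not matter here \cite[Definition 3.3]{ES2}. We keep the restrictions on small multiplicities and the few exclusions made in \cite{ES2}. Then $A$ is symmetric, and $p_\alpha$ spans the socle of the projective module at the source of $\alpha$. For $\mathcal T=\emptyset$ one gets the Brauer graph algebras, and for $\mathcal T=Q_1$ the weighted surface algebras. The latter are tame \cite{ES1}. Every hybrid algebra is a block of $e\Lambda e$ for a weighted surface algebra $\Lambda$ \cite[Theorem 1.1]{ES2}, so it is tame too.

The orbits of $f$ and of $g$ are oriented cycles in $Q$, which we call faces. Attaching a disc to each face gives a closed connected oriented surface. Its fundamental class is $\sum_F\epsilon_FF$, where $\epsilon_F=1$ for $f$-orbits and $\epsilon_F=-1$ for $g$-orbits. By the genus of $A$ we mean the genus of this surface.

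\begin{lem}\label{Heis}
Suppose that $\mathcal T\neq Q_1$ or that the genus is positive. Then $A$ has a $\nu$-free grading by a torsion-free nilpotent group.
\end{lem}

\begin{proof}
Let $G$ be the rational Heisenberg group, that is, $\mathbb Q^3$ with the product
$$(a,b,t)(a',b',t')=(a+a',\,b+b',\,t+t'+ab').$$
Put $\kappa_F=1/m_\alpha$ if $F$ is the $g$-orbit of $\alpha$, and $\kappa_F=|F|/3$ if $F$ is an $f$-orbit in $\mathcal T$. For the other faces $\kappa_F\in\mathbb Q$ may be chosen freely. We look for degrees of the arrows such that each face $F$ has the central degree $(0,0,\kappa_F)$.

This will suffice. Indeed, all paths $p_\alpha$, and all paths $\alpha f(\alpha)f^2(\alpha)$ with $\alpha\in\mathcal T$, then have degree $(0,0,1)$. For $\alpha\in\mathcal T$ the last arrow of $p_{\bar\alpha}$ is $g^{-1}(\bar\alpha)=f^2(\alpha)$. So all relations are homogeneous, and the socle has degree $(0,0,1)$.

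Take rational $1$-cocycles $a,b$ on the surface and a function $t:Q_1\to\mathbb Q$, and put $\deg\alpha=(a(\alpha),b(\alpha),t(\alpha))$. A face $F=\alpha_1\cdots\alpha_l$ has degree
$$\Big(0,\,0,\,\omega_F+\sum_it(\alpha_i)\Big),\qquad\text{where }\omega_F=\sum_{i<j}a(\alpha_i)b(\alpha_j).$$
The $2$-cochain $\omega$ represents the cup product of $a$ and $b$, as one sees by triangulating each face from its initial vertex. A suitable $t$ exists if and only if $\kappa-\omega$ is a coboundary, that is, if and only if
$$\sum_F\epsilon_F\kappa_F=\sum_F\epsilon_F\omega_F.$$
If $\mathcal T\neq Q_1$, take $a=b=0$ and adjust one of the free numbers $\kappa_F$. If the genus is positive, the cup product on the first cohomology is non-zero. Then $a$ and $b$ can be chosen so that the right-hand side is any given rational number.
\end{proof}

\begin{rem}
Positive or abelian degrees of the arrows would not be enough. Let $\mu$ be the sum of the numbers $1/m_\alpha$ over the $g$-orbits. For any rational degrees making the relations homogeneous, all $p_\alpha$ have the same degree $d$, and the arrows outside $\mathcal T$ have total degree $d(\mu-|\mathcal T|/3)$. So the degrees cannot all be positive if $|\mathcal T|>3\mu$. If moreover $\mathcal T=Q_1$, then $d=0$. This already happens for the torus with one marked point, where $|\mathcal T|=6$ and $\mu\leq1$.
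\end{rem}

Combining Lemma \ref{Heis} with Theorems \ref{main} and \ref{AR} we obtain our last result.

\begin{thm}\label{hybrid}
Let $A$ be a hybrid algebra with $n$ simple modules over an algebraically closed field of any characteristic. Suppose that $\mathcal T\neq Q_1$, or that $A$ is a weighted surface algebra of positive genus. Then:

1. Every simple-minded system over $A$ has $n$ elements.

2. Every algebra stably equivalent to $A$ has exactly $n$ isomorphism classes of non-projective simple modules.
\end{thm}

\begin{thebibliography}{99}

\bibitem{AZ} M. Antipov, A. Zvonareva, On stably biserial algebras and the Auslander-Reiten conjecture for special biserial algebras, arXiv:1711.05021.

\bibitem{ARS} M. Auslander, I. Reiten, S. Smal\o, Representation theory of Artin algebras, Cambridge University Press, 1995.

\bibitem{BCM} A. J. Berrick, I. Chatterji, G. Mislin, From acyclic groups to the Bass conjecture for amenable groups, Math. Ann. 329 (2004); arXiv:1004.1941.

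\bibitem{Dug} A. Dugas, Torsion pairs and simple-minded systems in triangulated categories, Appl. Categ. Structures 23 (2015).

\bibitem{ES1} K. Erdmann, A. Skowro\'nski, Weighted surface algebras: general version, J. Algebra 544 (2020), 170--227; corrigendum, J. Algebra 569 (2021), 875--889.

\bibitem{ES2} K. Erdmann, A. Skowro\'nski, Hybrid algebras, arXiv:2103.05963.

\bibitem{GLS} C. Gei\ss, D. Labardini-Fragoso, J. Schr\"oer, Schemes of modules over gentle algebras and laminations of surfaces, Selecta Math. 28 (2022).

\bibitem{Hir} N. Hiramae, $\tau$-Tilting finiteness of group algebras over generalized symmetric groups, arXiv:2405.10726.

\bibitem{Kel} B. Keller, Introduction to $A$-infinity algebras and modules, Homology Homotopy Appl. 3 (2001).

\bibitem{KL} S. Koenig, Y. Liu, Simple-minded systems in stable module categories, Q. J. Math. 63 (2012); arXiv:1009.1427.

\bibitem{Kra} H. Krause, Stable equivalence preserves representation type, Comment. Math. Helv. 72 (1997).

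\bibitem{MV1} R. Mart\'inez-Villa, Algebras stably equivalent to $l$-hereditary, in: Representation theory II, Lecture Notes in Math. 832, Springer, 1980.

\bibitem{MV2} R. Mart\'inez-Villa, The stable equivalence for algebras of finite representation type, Comm. Algebra 13 (1985).

\bibitem{MV3} R. Mart\'inez-Villa, Properties that are left invariant under stable equivalence, Comm. Algebra 18 (1990).

\bibitem{Pog} Z. Pogorza\l{}y, Algebras stably equivalent to selfinjective special biserial algebras, Comm. Algebra 22 (1994), 1127--1160.

\bibitem{Rou} R. Rouquier, Automorphismes, graduations et cat\'egories triangul\'ees, J. Inst. Math. Jussieu 10 (2011).

\bibitem{ZZ1} G. Zhou, A. Zimmermann, Auslander-Reiten conjecture for symmetric algebras of polynomial growth, arXiv:1005.1150.

\bibitem{ZZ2} G. Zhou, A. Zimmermann, Classifying tame blocks and related algebras up to stable equivalences of Morita type, arXiv:1005.0222.

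\bibitem{Bis} Simple-minded systems over self-injective biserial algebras, preprint, arXiv:2612.34085.

\end{thebibliography}

\end{document}
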